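# A short proof that linearizability implies logical atomicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Gregersen and Tassarotti proved that every linearizable HeapLang data structure, wrapped in ghost code, has a logically atomic specification in Iris. We give a simpler proof of the same theorem. When the object is created, we take the longest linearizable prefix of its prophecy. One list induction turns a linearization of that prefix into a nested implication with one clause per call or return. After that, each call or return applies the next clause, and no other step involves the prophecy or the linearization. The proof uses only standard rules of Iris and no earlier completeness result.

## 1. Previous results and what is new

Birkedal et al. [2] proved that a logically atomic specification in Iris implies linearizability [8]. Zhang, Gregersen and Tassarotti [1] proved the converse and mechanized it in Rocq. To my knowledge theirs is the only previous proof. It builds on the completeness results of Hostert et al. [3] and on the prophecy variables of Jung et al. [4]. Earlier, Patel, Shasha and Wies [5] used prophecies and helping to derive logical atomicity from hindsight arguments.

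The theorem below is that of [1]. What is new is the proof, which rests on two changes.

1. **The prophecy is cut once, by a property of histories alone.** The proof in [1] tracks the longest part of the prophecy that the *current configuration can still produce*. This can shrink at any instruction, so every instruction must repair the prediction, its linearization and the helping state. We take the longest *linearizable* prefix, which never changes. The program may be unable to produce it, but that is harmless. We only need the actual history to stay inside it, and this follows from maximality.

2. **The linearization is used up before any operation runs.** We compile it into an assertion that mentions only calls and returns (Lemma 1). The shared invariant then mentions no linearization points and no abstract state, and it needs no protocol for pending atomic updates.

Several ingredients are borrowed. The wrappers, the prediction of the whole history and the ghost map of postconditions come from [1]. Mirroring a thread pool in ghost state and following it by Löb induction comes from [1, 3]. The compiled assertion is in the spirit of Jacobs and Piessens's specifications [9] and of Actris protocols [10]. Lemma 2 is an Iris form of the classical locality property [11], and we prove it in full.

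## 2. The theorem

### 2.1 Language

We view a HeapLang state σ as a finite map on *names*, which are locations and prophecy identifiers. A location holds a value or the mark "freed". An identifier holds a dummy •.

A step (e,σ) →κ (e′,σ′,F) forks a list F of threads and records a list κ of prophecy resolutions. We omit κ when it is irrelevant. Each step is a base step of a redex d in an evaluation context K. If d has a base step from σ, then every step of K[d] from σ comes from a base step of d. There are four kinds of base step.

- **(B1)** Pure steps and fork. These neither depend on nor change the state.
- **(B2)** Load, store, free, exchange, compare-exchange and fetch-and-add. These access one location ℓ ∈ dom σ and yield a value. The redex and σ(ℓ) determine whether the step is possible, its result, and the new contents of ℓ.
- **(B3)** Allocation of a nonempty block of locations, or of an identifier (`NewProph`). This is always possible, may choose any fresh block or identifier, and yields a value.
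- **(B4)** `Resolve(d,p,v)`, for p ∈ dom σ. This performs a base step of d that yields a value, and appends a resolution of p to κ. The atomic instruction `resolve p to v` is the case where d does nothing.

Thus resolving an unallocated identifier counts as unsafe, like accessing an unallocated location. This matters only for libraries that contain prophecy code of their own. Some such condition is unavoidable, since a library must not resolve its client's prophecies.

### 2.2 Linearizability

A *sequential behavior* consists of a set of abstract states, an initial state s₀, a predicate vr(x) on requests, and a relation rr(s,x,s′,y). The relation may be nondeterministic.

A *history* is a finite list of events Call(τ,x) and Ret(τ,y), where τ is a tag and x, y are values. A history H is *linearizable* if its requests satisfy vr and events Lin(τ,x,y) can be inserted into it to give a list A with two properties.

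- **(L1)** For each τ, the events of A with tag τ form a prefix of Call(τ,x), Lin(τ,x,y), Ret(τ,y), for some x and y.
- **(L2)** If the Lin events of A are Lin(τₖ,xₖ,yₖ) for k = 1,…,m in this order, then there are states s₁,…,sₘ with rr(sₖ₋₁,xₖ,sₖ,yₖ) for every k.

Fix functions `init` and `op`, and an object o. A *configuration* is a pair (P,σ). Here P is a finite map from Tag ⊎ ℕ to expressions or ⊥. Tags name operations, and numbers name forked threads. There are three transitions.

- **Call.** If τ ∉ dom P and vr(x), set P(τ) := op(o,x) and emit Call(τ,x).
- **Internal.** If (P(i),σ) → (e′,σ′,F), set P(i) := e′ and σ := σ′, and add the threads F under the next unused numbers. Nothing is emitted.
- **Return.** If P(τ) is a value y, set P(τ) := ⊥ and emit Ret(τ,y).

This is the "most adversarial step" relation of [1], with its two thread lists written as one map. We write Reach(o,σ₀,h,P,σ) if transitions from (∅,σ₀) can reach (P,σ) while emitting h. We write Init(e,σ) if the thread pool [init()] can run from the empty state to the pool [e] and the state σ.

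The data structure (init, op) is *linearizable* if both of the following hold.

- **(D1)** No execution of init() from the empty state gets stuck.
- **(D2)** If o is a value, Init(o,σ₀) and Reach(o,σ₀,h,P,σ), then h is linearizable, and every expression in P is a value or is reducible in σ.

### 2.3 Statement

The wrappers of [1] add only ghost code:

```
wrapi()         :=  let o = init() in let p = NewProph in (o,p)

wrapo((o,p),x)  :=  let τ = NewGhostId in
                    resolve p to inl(τ,x);
                    let y = op(o,x) in
                    resolve p to inr(τ,y);
                    y
```

`NewGhostId` returns a fresh tag. The order of the two bindings in `wrapi` plays no role. We identify Call(τ,x) with the value inl(τ,x), and Ret(τ,y) with inr(τ,y). Histories are then particular lists of values.

**Theorem** (Zhang, Gregersen and Tassarotti). *Let (init, op) be linearizable, and suppose that init() never forks when run from the empty state. For any namespace N there are a persistent predicate IsP and a timeless, exclusive predicate PState such that Iris proves*

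```
(1)  {True} wrapi() {v. ∃γ. IsP(γ,v) ∗ PState(γ,s₀)}

(2)  ⌜vr(x)⌝ ∗ IsP(γ,v) ⊢
       ⟨s. PState(γ,s)⟩ wrapo(v,x) ⟨y. ∃s′. PState(γ,s′) ∗ ⌜rr(s,x,s′,y)⌝⟩_N
```

The no-fork hypothesis is needed with this definition of linearizability, because (D2) says nothing about executions in which `init` forks.

### 2.4 Iris rules used

We write |⇛ for a ghost update, and |⇛[E] and |⇛[E₁,E₂] for updates with masks. Put **E := ⊤ ∖ N**. We use the structural rules for wp, invariants and timeless assertions, and Löb induction [6, 7]. We also use the standard facts below and those stated at the start of §4.

**Abstract state.** Let Auth(γ,s) and PState(γ,s) be the two halves of an exclusive authoritative ghost variable. They are timeless and exclusive, and can be allocated together. When held together, they agree on s and can be updated to any s′.

**Atomic triples.** The triple in (2) means ∀Φ. AUₓ(Φ) −∗ wp wrapo(v,x) {Φ}. The only property of the atomic update AUₓ(Φ) that we need is that it can be committed:

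```
AUₓ(Φ) ⊢ |⇛[E,∅] ∃s. PState(γ,s) ∗
           ∀y. (∃s′. PState(γ,s′) ∗ ⌜rr(s,x,s′,y)⌝) −∗ |⇛[∅,E] Φ(y)
```

Opening it, using agreement, updating both halves and committing gives:

```
(Commit)  If rr(s,x,s′,y), then  Auth(γ,s) ∗ AUₓ(Φ) ⊢ |⇛[E] (Auth(γ,s′) ∗ Φ(y)).
```

**Ghost maps.** We use two ghost maps and leave their ghost names implicit. Each can be allocated empty. Inserting a fresh key yields a fragment for that key.

- The map threads(P) has fragments i ⤇ e. Both are timeless. Together they imply P(i) = e and allow that entry to be updated.
- The map posts(M), from tags to postconditions, has fragments ticket(τ,Φ). Together they imply τ ∈ dom M and ▷(M(τ) ≡ Φ).

**Prophecies and tags.** The assertion proph(p,w) says that the finite list w holds the future resolutions of p [4]. Both proph(p,w) and token(τ) are timeless. At every mask,

```
{True} NewProph {p. ∃w. proph(p,w)}
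{proph(p,w) ∗ ▷Q} resolve p to u {∃w′. ⌜w = u·w′⌝ ∗ proph(p,w′) ∗ Q}
{True} NewGhostId {τ. token(τ)}          token(τ) ∗ token(τ) ⊢ False
```

For example, `NewProph` can serve as `NewGhostId`. The Rocq version of HeapLang records ((),u) in place of u, which only changes the injective encoding of events.

## 3. Compiling a linearizable history

Fix γ and a name for the map posts. For a list r of calls and returns, define Script(r) by recursion:

```
Script(ε)            :=  True
Script(Call(τ,x)·r)  :=  ∀Φ. AUₓ(Φ)      −∗ |⇛[E] (ticket(τ,Φ) ∗ Script(r))
Script(Ret(τ,y)·r)   :=  ∀Φ. ticket(τ,Φ) −∗ |⇛[E] (▷Φ(y) ∗ Script(r))
```

At a call, one hands in an atomic update and receives a ticket. At the return, one hands in the ticket and receives the postcondition. Each clause is either True or ends in an update at mask E, so

```
(3)  |⇛[E] Script(r) ⊢ Script(r).
```

**Lemma 1.** *If H is linearizable, then Auth(γ,s₀) ∗ posts(∅) ⊢ Script(H).*

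*Proof.* Fix A and s₁,…,sₘ as in (L1) and (L2). For a prefix a of A containing k Lin events, put s(a) := sₖ. For a tag τ occurring in a, define held(a,τ,Φ) according to the last event of a with tag τ:

```
held(a,τ,Φ) :=  AUₓ(Φ)   if that event is Call(τ,x)
                Φ(y)     if it is Lin(τ,x,y)
                True     if it is Ret(τ,y)

R(a) := ∃M. ⌜dom M = tags(a)⌝ ∗ posts(M) ∗ Auth(γ,s(a)) ∗ ⊛_{τ ∈ dom M} held(a,τ,M(τ))
```

Let b° denote b with its Lin events deleted. We prove by induction on b that

```
A = a·b   implies   R(a) ⊢ Script(b°).
```

The lemma is the case a = ε. If b is empty, the conclusion is True. Otherwise b = u·c, and the induction hypothesis is R(a·u) ⊢ Script(c°).

- **u = Call(τ,x).** We are given Φ and AUₓ(Φ). By (L1), τ does not occur in a. Insert τ ↦ Φ into M, and keep AUₓ(Φ) as the new held conjunct. This gives ticket(τ,Φ) ∗ R(a·u).

- **u = Lin(τ,x,y).** By (L1), the conjunct for τ is AUₓ(M(τ)). By (L2), rr(s(a),x,s(a·u),y) holds. So (Commit) gives R(a) ⊢ |⇛[E] R(a·u). Here b° = c°, and (3) absorbs the update.

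- **u = Ret(τ,y).** We are given Φ and ticket(τ,Φ), hence ▷(M(τ) ≡ Φ). By (L1), the conjunct for τ is M(τ)(y), with the same y. Taking it out gives ▷Φ(y) ∗ R(a·u).

In each case the induction hypothesis finishes the proof. ∎

Linearization points do not appear again.

## 4. Running code on a private state

The hypotheses of the theorem describe the library running alone, whereas wp describes it running inside a larger state. This section bridges the two.

For an identifier p, write p ↦ • for ∃w. proph(p,w). For a location, ℓ ↦ c is the underlying heap assertion, which also allows c = "freed". Define the timeless assertion

```
Own(σ) := ⊛_{n ∈ dom σ} n ↦ σ(n).
```

Iris defines wp using a *state interpretation* SI(Σ,κ), where Σ is the whole state and κ lists the future resolutions. We suppress its step and thread counters, which can always be advanced. The standard lifting rule (`wp_lift_step` in [7]) says that, for a non-value e, the following entails wp e {Φ}:

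```
∀Σ,κ,κ′. SI(Σ,κ·κ′) −∗ |⇛[⊤,∅] ( ⌜e reducible in Σ⌝ ∗
   ▷ ∀e′,Σ′,F. ⌜(e,Σ) →κ (e′,Σ′,F)⌝ −∗
       |⇛[∅,⊤] (SI(Σ′,κ′) ∗ wp e′ {Φ} ∗ ⊛_{f ∈ F} wp f {True}) )
```

For HeapLang, SI consists of the authoritative heap and prophecy maps. Their basic laws are [4, 7]:

```
(S1)  SI(Σ,κ) ∗ n ↦ c        ⊢ ⌜Σ(n) = c⌝
(S2)  SI(Σ,κ) ∗ ℓ ↦ c        ⊢ |⇛ (SI(Σ[ℓ:=c′],κ) ∗ ℓ ↦ c′)
(S3)  SI(Σ,κ)                ⊢ |⇛ (SI(Σ[n:=c],κ) ∗ n ↦ c)      if n ∉ dom Σ
(S4)  SI(Σ,(p,v)·κ) ∗ p ↦ •  ⊢ |⇛ (SI(Σ,κ) ∗ p ↦ •)
```

**Lemma 2.** *For a non-value e and any mask D, the following entails wp e {Φ}:*

```
|⇛[⊤,D] ∃σ. Own(σ) ∗ ⌜e reducible in σ⌝ ∗
   ▷ ∀e′,σ′,F. (⌜(e,σ) → (e′,σ′,F)⌝ ∗ Own(σ′)) −∗
       |⇛[D,⊤] (wp e′ {Φ} ∗ ⊛_{f ∈ F} wp f {True})
```

*Proof.* Apply the lifting rule and run the given update. We hold SI(Σ,κ·κ′) and Own(σ), so σ ⊆ Σ by (S1). The mask can be lowered from D to ∅ and restored after the step. Write e = K[d], where d has a base step from σ. By the property of evaluation contexts in §2.1, it suffices to prove two claims.

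(i) The redex d has a base step from Σ. If it can step to a value from σ, it can do so from Σ.

(ii) For every base step (d,Σ) →κ (d′,Σ′,F) and every κ′,

```
Own(σ) ∗ SI(Σ,κ·κ′) ⊢
   |⇛ ∃σ′. ⌜(d,σ) →κ (d′,σ′,F) is a base step⌝ ∗ Own(σ′) ∗ SI(Σ′,κ′).
```

We use induction on d.

- **(B1)** The state is irrelevant. Take σ′ = σ.
- **(B2)** The location lies in dom σ, where σ and Σ agree. So the same step occurs in both. Apply (S2).
- **(B3)** Allocation is possible in Σ. Names fresh for Σ are fresh for σ, so σ can make the same choice. Apply (S3) to each new name.
- **(B4)** Here d = Resolve(d₀,p,v) with p ∈ dom σ ⊆ dom Σ, so (i) follows from (i) for d₀. For (ii), match the step of d₀ by induction, leaving the final resolution of p in the future list. No step removes a name, so Own(σ′) contains p ↦ •. Consume that resolution by (S4). ∎

## 5. Proof of the theorem

### 5.1 The invariant

The invariant has as parameters γ, the names of the two ghost maps, a value o, a state σ₀, an identifier p, and two lists of values H and z. They are subject to the condition

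```
(★)  Init(o,σ₀), and H is the longest prefix of H·z that is a linearizable history.
```

Define

```
Pool(h)   :=  ∃P,σ. ⌜Reach(o,σ₀,h,P,σ)⌝ ∗ threads(P) ∗ Own(σ) ∗
                    ⊛_{τ ∈ Tag ∩ dom P} token(τ)

I         :=  ∃h,r. ⌜H = h·r⌝ ∗ Pool(h) ∗ proph(p, r·z) ∗ Script(r)

IsP(γ,v)  :=  ∃(all parameters except γ). ⌜v = (o,p) and (★)⌝ ∗ inv(N,I)
```

Here h is the history so far and r is the rest of H. The predicate IsP is persistent. Every conjunct of I except Script(r) is timeless, so it is available without a later when I is opened.

Assume (★) until the end of §5.2. Then Pool has three properties:

```
(4)  Pool(h)            ⊢ ⌜h is linearizable⌝
(5)  token(τ) ∗ Pool(h) ⊢ |⇛ (τ ⤇ op(o,x) ∗ Pool(h·Call(τ,x)))    if vr(x)
(6)  τ ⤇ y ∗ Pool(h)    ⊢ |⇛ Pool(h·Ret(τ,y))                      if y is a value
```

Property (4) is (D2). For (5), exclusivity of tokens gives τ ∉ dom P, so we take a Call transition, insert the new entry and store the token. For (6), the fragment gives P(τ) = y, so we take a Return transition and update the entry to ⊥.

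### 5.2 Internal steps and events

**Lemma 3.** *inv(N,I) ⊢ ∀i,e. i ⤇ e −∗ wp e {y. i ⤇ y}.*

*Proof.* Use Löb induction. If e is a value, the claim is immediate. Otherwise apply Lemma 2 with D = E, and open I. From Pool(h) we get Own(σ) and a reachable configuration (P,σ) with P(i) = e. By (D2), e is reducible in σ.

Given a step (e,σ) → (e′,σ′,F) and Own(σ′), take the corresponding Internal transition. Updating threads(P) gives i ⤇ e′ and a fragment for each thread in F. No event was emitted and no tag was added, so Pool(h) holds again. Close I with its other conjuncts untouched. Apply the induction hypothesis to e′ and to each thread in F, weakening the postconditions of the latter to True. ∎

**Lemma 4.** *Let u be a call or return event. Suppose that, for all h and r,*

```
X ∗ Pool(h) ⊢ |⇛ (X′ ∗ Pool(h·u))     and     Y ∗ Script(u·r) ⊢ |⇛[E] (Y′ ∗ Script(r)).
```

*Then inv(N,I) ∗ X ∗ Y ⊢ wp (resolve p to u) {X′ ∗ Y′}.*

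*Proof.* Open I around this atomic instruction and apply the rule for `resolve`. It removes the later from Script(r) and gives proph(p,w′) with r·z = u·w′. The first hypothesis gives X′ ∗ Pool(h·u), so h·u is linearizable by (4).

Now h·u is a linearizable prefix of H·z = h·u·w′. By (★), it is no longer than H = h·r. Hence r is nonempty, so r = u·r′ and w′ = r′·z for some r′.

The second hypothesis therefore applies and gives Y′ ∗ Script(r′). Close I with h·u and r′. ∎

### 5.3 Proof of (1)

We first show, for all e and σ,

```
(7)  ⌜Init(e,σ)⌝ ∗ Own(σ) ⊢ wp e {o. ∃σ₀. ⌜Init(o,σ₀)⌝ ∗ Own(σ₀)}.
```

Use Löb induction. The value case is immediate. Otherwise e is reducible in σ by (D1), and we apply Lemma 2 with D = ⊤. The step forks nothing, by hypothesis. So Init(e′,σ′) holds and the induction hypothesis applies.

Since Own(∅) is True, (7) lets us run init() and obtain o, σ₀ and Own(σ₀), with Init(o,σ₀). Then `NewProph` gives proph(p,w) for some finite list w.

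Let H be the longest prefix of w that is a linearizable history, and write w = H·z. Such a prefix exists because the empty history is linearizable. (This choice uses excluded middle, as does the proof in [1].) So (★) holds.

Allocate Auth(γ,s₀), PState(γ,s₀), posts(∅) and threads(∅). Lemma 1 turns Auth(γ,s₀) ∗ posts(∅) into Script(H). From threads(∅) ∗ Own(σ₀) we get Pool(ε). Thus I holds with h = ε and r = H. Allocating the invariant gives IsP(γ,(o,p)), and we still hold PState(γ,s₀). This proves (1).

### 5.4 Proof of (2)

Assume vr(x), IsP(γ,v) and AUₓ(Φ). Then v = (o,p), condition (★) holds, and we have inv(N,I). The body of `wrapo` is verified as follows.

```
{ AUₓ(Φ) }
    let τ = NewGhostId in
{ token(τ) ∗ AUₓ(Φ) }
    resolve p to inl(τ,x);         Lemma 4, with (5) and the Call clause of Script
{ τ ⤇ op(o,x) ∗ ticket(τ,Φ) }
    let y = op(o,x) in             Lemma 3, framing the ticket
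{ τ ⤇ y ∗ ticket(τ,Φ) }
    resolve p to inr(τ,y);         Lemma 4, with (6) and the Ret clause of Script
{ ▷Φ(y) }
    y                              the pure step for ";" removes the later
{ Φ(y) }
```

This proves (2), and the theorem. ∎

## 6. Comparison with the previous proof

| | Proof in [1] | This proof |
|---|---|---|
| Prophecy | A derived assertion indexed by the configuration, with a decoding relation and five rules | The primitive assertion |
| Linearization | Stored in the invariant, split at calls and returns, truncated at internal steps | Occurs only in Lemma 1 |
| Helping | An inductive lemma invoked at each call and return, supported by a pending-operations function and a partial well-formedness predicate | One case of Lemma 1 |
| Internal steps | Must restore the prophecy and helping parts of the invariant | Touch only Pool |
| Case splits | Atomic and non-atomic redexes, and operations and forked threads, are treated separately | One argument (Lemma 3) |
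| Imported completeness results | Lemma 15, Condition 18 and Theorem 34 of [3] | None; Lemma 2 and (7) replace them |

The predicate IsP is a different witness from the one in [1], but it satisfies the same specification, which is all that clients use. Unlike the proof in [1], this proof has not been machine-checked.
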